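# Locally Private Independence Testing: All Product Domains, Privacy Levels, and Error Probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, how many players are needed to test independence of a discrete distribution under local differential privacy. The result covers any number of attributes with arbitrary alphabet sizes, every privacy level, and every error probability. It gives one formula for private-coin protocols and a second for public-coin and sequentially interactive protocols. Earlier tight bounds concerned two attributes with equal alphabets, high privacy, and constant error. Our protocols reduce the error probability by testing many parts of the domain separately, after a cascade of expanders has spread the dependence over those parts.

## I. Introduction

Under local differential privacy (LDP), each player holds one sample from an unknown distribution and randomizes it before a referee sees it. A basic question for the referee is whether the attributes recorded in a sample are independent.

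Acharya, Canonne, Freitag, Sun, and Tyagi [1] studied this question for two attributes with $k$ values each and privacy parameter $\rho\le1$. For distance $\varepsilon$ and error probability $\delta$, their protocols use $O(k^3\log(1/\delta)/(\varepsilon^2\rho^2))$ players without public randomness and $O(k^2\log(1/\delta)/(\varepsilon^2\rho^2))$ players with it. They proved both bounds tight for constant $\delta$, and mentioned general product domains without treating them. This leaves the following question.

> *How many players does locally private independence testing require when the domain, the privacy level, and the error probability are all arbitrary?*

### A. Results and techniques

For the domain $[k_1]\times\dots\times[k_d]$, put
$$K=\prod_i k_i,\qquad \kappa=\max_i k_i,\qquad L=\log\frac1\delta,\qquad \mu=\frac{(e^\rho-1)^2}{e^\rho},\qquad r=1+\frac K\mu .$$
Thus $\mu\asymp\rho^2$ for $\rho\le1$, and $\mu\asymp e^\rho$ for $\rho\ge1$. For $\gamma\in\{1,\frac12\}$ define
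$$F_\gamma=\frac{r^\gamma\sqrt{KL}+rL}{\varepsilon^2}+G,\qquad G=\frac{(\kappa KL)^{1/3}}{\varepsilon^{4/3}}.$$

**Theorem 1.** *There is an absolute constant $\varepsilon_0>0$ such that the following holds for all $d\ge2$, $k_1,\dots,k_d\ge2$, $\rho>0$, $\varepsilon\in(0,\varepsilon_0]$, and $\delta\in(0,1/3]$. The sample complexity of $\rho$-LDP independence testing is*

- *$\Theta(F_1)$ for private-coin protocols;*
- *$\Theta(F_{1/2})$ for public-coin protocols and for sequentially interactive protocols.*

*The implied constants are absolute, and in particular do not depend on $d$. The upper bounds hold for all $\varepsilon\le1$. When $\rho\le1$, they are attained with one bit per player.*

**Table I.** The bounds of Theorem 1.

| Privacy level | Private-coin | Public-coin or interactive |
|---|---|---|
| $\rho\le1$ | $\dfrac{K^{3/2}\sqrt L+KL}{\varepsilon^2\rho^2}$ | $\dfrac{KL}{\varepsilon^2\rho^2}$ |
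| $1\le\rho\le\log K$ | $\dfrac{K^{3/2}\sqrt L+KL}{\varepsilon^2e^\rho}+G$ | $\dfrac{K\sqrt L}{\varepsilon^2e^{\rho/2}}+\dfrac{KL}{\varepsilon^2e^\rho}+G$ |
| $\rho\ge\log K$ | $\dfrac{\sqrt{KL}+L}{\varepsilon^2}+G$ | $\dfrac{\sqrt{KL}+L}{\varepsilon^2}+G$ |

In the setting of [1], the theorem lowers the private-coin bound by a factor $\min(k,\sqrt L)$, and shows that the factor $L$ in the public-coin bound is necessary.

The term $G$ does not depend on $\rho$, so on unbalanced domains privacy can become free well before $\rho=\log K$. For example, take $[k]\times[2]$ with constant $\varepsilon$ and $\delta$. The nonprivate complexity $k^{2/3}$ is attained exactly when $\rho\ge\frac56\log k-O(1)$ with private coins, and when $\rho\ge\frac23\log k-O(1)$ with public coins.

Our upper bounds have three steps.

1. We build a test with constant error from a weighted $\ell_2$ statistic. The referee chooses the weights after receiving the messages, so no interaction is needed.
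2. We cut the domain into boxes and test each box. Announcing one of $B$ boxes divides both the domain size and the remaining budget $e^\rho$ by about $B$, which leaves $r$ unchanged. If the dependence is visible in a constant fraction of the boxes, we obtain $B$ independent tests at less than the cost of $B$ repetitions.
3. The dependence may instead be concentrated on a few cells. An expander then shrinks one alphabet by a huge constant factor while losing only a factor $4$ in distance. Iterating reduces every alternative to the previous case, and the costs form a geometric series.

We have not optimized constants, running time, or the message length for $\rho>1$.

### B. Related prior work

Without privacy, Diakonikolas and Kane [14] found the complexity of independence testing on all product domains at constant error. The optimal dependence on $\delta$ was obtained for identity testing in [13], and for closeness testing and two-attribute independence testing in [12]. For $d=2$ and $\rho\ge\log K$, Theorem 1 recovers the bound of [12] with a different algorithm.

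Locally private independence testing was studied in [15], [19] before the tight bounds of [1]. Canonne and Lyu [11] treated uniformity testing at all privacy levels and constant error. Interactive identity testing was studied in [4], [6], [10], and locally private two-sample testing in [17], [18].

We use several existing ideas. Our weights are a noisy form of the flattening in [14]. Lemma 5 is a product version of the domain compression in [3]. The inequality behind Lemma 8 comes from sparse recovery [9], and the cascade of expanders resembles Spielman's codes [21]. The lower bounds build on the channel matrices of [2], the sequential argument of [4], and the hard instance of [12], [14].

### C. Organization

Section II fixes the model. Sections III-A to III-D prove the upper bounds, and Section III-E proves the lower bounds. Section IV deduces the corresponding results for identity and closeness testing. Two proofs are deferred to the appendices.

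## II. The setup: privacy, protocols, and tests

### A. Notation

Logarithms are natural. The letters $c,C$ and the symbols $\lesssim,\gtrsim,\asymp$ refer to absolute positive constants. Distance means total variation distance unless a norm is shown.

For a distribution $p$ with marginals $p_1,\dots,p_d$, let
$$\Delta(p)=p-p_1\otimes\dots\otimes p_d .$$
A channel $\Phi$ is *coordinatewise* if it processes the coordinates independently. Such a channel satisfies $\Delta(\Phi p)=\Phi\Delta(p)$.

An array with $K$ entries is *$(\varphi,\eta)$-dense* if at least $\varphi K$ entries have absolute value at least $\eta/K$.

### B. Local privacy and protocols

A channel $W$ with countable output set is $\rho$-LDP if $W(y|x)\le e^\rho W(y|x')$ for all $x,x',y$. Each player holds an independent sample from $p$ and sends one message through such a channel.

In a *private-coin* protocol the channels are fixed in advance. In a *public-coin* protocol they may depend on a random seed known to everyone. In a *sequentially interactive* protocol they may also depend on earlier messages.

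An independence test must accept every product distribution, and reject every distribution at distance more than $\varepsilon$ from all product distributions, each with probability at least $1-\delta$.

### C. Estimation

We use the unary encoding of [23]. On input $x\in[k]$ it outputs $k$ independent bits. Bit $x$ equals $1$ with probability $1/2$, and every other bit equals $1$ with probability $\tau=1/(e^\rho+1)$. Changing the input changes the probability of an output by a factor at most $\frac1{2\tau}\cdot2(1-\tau)=e^\rho$.

Subtract $\tau$ from each bit and divide by $\frac12-\tau$. Given $x$, the resulting vector has mean equal to the $x$th unit vector. Its entries are independent, with variance $1+4/\mu$ at $x$ and $4/\mu$ elsewhere. The average $\hat p$ of $n$ such vectors therefore satisfies
$$\mathbb E\hat p=p,\qquad \operatorname{Cov}(\hat p)\preceq\frac1n\Big(2\operatorname{diag}(p)+\frac4\mu I\Big).\tag{1}$$

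**Lemma 2.** *A private-coin protocol with $O((1+k/\mu)(k+L)/\varepsilon^2)$ players learns a distribution on $[k]$ to $\ell_1$ error $\varepsilon$ with probability at least $1-e^{-L}$.*

*Proof.* Form $C(k+L)$ groups of $C(1+k/\mu)/\varepsilon^2$ players. By (1) and Chebyshev's inequality, for each $f\in\{\pm1\}^k$ each group estimates $\langle f,p\rangle$ within $\varepsilon/2$ with probability at least $3/4$. With probability at least $1-e^{-L}$, the medians over groups are within $\varepsilon/2$ for all $f$ simultaneously. Output any distribution that agrees with all the medians to within $\varepsilon/2$. ∎

## III. Locally private independence testing

Until the last step of Section III-D, we take $d=3$ and allow $k_i=1$.

### A. A private-coin test

Our first test has the right cost at constant error. All players use the same channel, which will let us run the test on a random subset of the players.

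**Lemma 3.** *Let $\varepsilon\in(0,1]$ and $\theta\in(0,1/3]$. There are a $\rho$-LDP channel and a test that distinguishes $\Delta(p)=0$ from $\|\Delta(p)\|_1\ge\varepsilon$, with error at most $\theta$, from*
$$O\left(\Big(\frac{r\sqrt K}{\varepsilon^2}+\frac{(\kappa K)^{1/3}}{\varepsilon^{4/3}}\Big)\log\frac1\theta\right)$$
*independent outputs of the channel.*

*Proof.* By majority voting it suffices to take $\theta=1/3$. Let $n$ be the expression in the inner parentheses times a large constant, rounded up. Then $n\ge\sqrt K$ and $n\mu\ge1$.

Each player picks one of four types uniformly. It reports the type and the unary encoding of either its whole sample or one of the three coordinates. With $Cn$ players there are at least $3n$ reports of each type with probability at least $0.99$. Condition on the types and assume this event.

*Weights.* Set aside $s_i=\lfloor\min(k_i,\mu,n)\rfloor$ reports on coordinate $i$. Let $N_i(x)$ count those in which bit $x$ equals $1$, and put
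$$w_i(x)=\frac1{1+N_i(x)},\qquad \beta_i=\sum_x w_i(x)p_i(x)^2\le1.$$
The count $N_i(x)$ is binomial, with success probability between $p_i(x)/2$ and $p_i(x)+\tau$. Since $s_i\tau\le1$ and $\mathbb E[1/(1+\mathrm{Bin}(s,t))]\le1/((s+1)t)$,
$$\mathbb E\sum_x\frac1{w_i(x)}\le3k_i,\qquad \mathbb E\beta_i\le\frac2{s_i+1}.$$
With probability at least $0.94$, all six random quantities are at most $100$ times these bounds. Fix such weights, and write $w=w_1\otimes w_2\otimes w_3$ and $\beta=\beta_1\beta_2\beta_3$.

Only the largest alphabet can exceed $n$. Considering which quantities attain the minima defining the $s_i$, we get
$$\beta\lesssim\frac1K+\frac1\mu+\frac\kappa{nK}.\tag{2}$$
Let $\langle u,v\rangle_w=\sum_xw(x)u(x)v(x)$ and $\Delta=\Delta(p)$. Under the alternative, Cauchy–Schwarz gives $\|\Delta\|_w^2\ge\zeta$, where $\zeta=c\varepsilon^2/K$.

*Statistic.* From $n$ fresh reports of each type, form the unbiased estimate
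$$\hat\Delta=\hat p-\hat p_1\otimes\hat p_2\otimes\hat p_3 .$$
Form an independent copy $\hat\Delta'$, and reject if $Z=\langle\hat\Delta,\hat\Delta'\rangle_w$ exceeds $\zeta/2$.

For a matrix $M$, let $[M]$ be the Frobenius norm of $\operatorname{diag}(w)^{1/2}M\operatorname{diag}(w)^{1/2}$, using $w_i$ for matrices on coordinate $i$. This norm is multiplicative under tensor products and monotone on positive semidefinite matrices. With $\phi=[\operatorname{Cov}\hat\Delta]$,
$$\mathbb EZ=\|\Delta\|_w^2,\qquad \operatorname{Var}Z\le2\phi\|\Delta\|_w^2+\phi^2.\tag{3}$$

*Variance.* Since $w\le1$, we have $\|wp\|_2\le\sqrt\beta+\|\Delta\|_w$. Write $\Sigma_i=\operatorname{Cov}\hat p_i$. By (1),
$$[\operatorname{Cov}\hat p]\le\frac{2(\sqrt\beta+\|\Delta\|_w)}n+\frac{4\sqrt K}{n\mu},\qquad [\Sigma_i]\le\frac{2\sqrt{\beta_i}}n+\frac{4\sqrt{k_i}}{n\mu}.$$
Also $[p_ip_i^\top]=\beta_i\le\sqrt{\beta_i}$, and
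$$\operatorname{Cov}(\hat p_1\otimes\hat p_2\otimes\hat p_3)=\bigotimes_i(p_ip_i^\top+\Sigma_i)-\bigotimes_ip_ip_i^\top .$$
Expand this difference and insert the bounds above. Each term containing a factor $\sqrt{k_i}/(n\mu)$ is $O(\sqrt K/(n\mu))$, because $n\mu\ge1$. Every other term is $O(\sqrt\beta/n)$.

Each of $K^{-1/2}$, $\mu^{-1/2}$, and $\sqrt K/\mu$ is at most $r/\sqrt K$. Hence (2) yields
$$\phi\lesssim\frac1n\Big(\frac r{\sqrt K}+\sqrt{\frac\kappa{nK}}+\|\Delta\|_w\Big).$$
By the choice of $n$, we have $\phi\le\max(\zeta,\|\Delta\|_w^2)/100$. By (3) and Chebyshev's inequality, the conditional error probability is below $0.1$. ∎

### B. Compressing and splitting the domain

We use two operations that shrink the alphabets. In both, the largest alphabets are shrunk first.

**Lemma 4.** *For $1\le b\le K$ there are integers $1\le B_i\le k_i$ with $b/8\le B_1B_2B_3\le b$ such that the numbers $k_i'=2\lceil k_i/B_i\rceil$ have product $K'$ and maximum $\kappa'$ satisfying*
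$$K/b\le K'\lesssim K/b,\qquad \kappa'\lesssim\kappa/b+\sqrt{K/b}.$$

*Proof.* Choose $t\in[1,\kappa]$ with $\prod_i\max(1,k_i/t)=b$, and let $B_i=\lfloor\max(1,k_i/t)\rfloor$. Then $\min(k_i,t)\le k_i'\le8\min(k_i,t)$ and $\prod_i\min(k_i,t)=K/b$. If at most one $k_i$ exceeds $t$, then $t=\kappa/b$. Otherwise $t^2\le K/b$. ∎

**Lemma 5 (Compression).** *In the notation of Lemma 4, there is a list $\mathcal S$ of $O(b)$ coordinatewise maps into $\prod_i[k_i']$ with the following property. For every array $v$, at least a fraction $c_0=2^{-12}$ of the maps $\Phi\in\mathcal S$ satisfy $\|\Phi v\|_1\ge2^{-15}\|v\|_1/\sqrt b$.*

*Proof.* For uniform $\sigma\in\{\pm1\}^{B_i}$ and any $y\in\mathbb R^{B_i}$, the Paley–Zygmund inequality gives
$$\Pr\big[|\langle\sigma,y\rangle|\ge\|y\|_2/2\big]\ge3/16.$$
These events are unions of two halfspaces, so they form a class of VC dimension $O(B_i)$. By the Vapnik–Chervonenkis theorem [22], there is a list of $O(B_i)$ sign vectors on which each event has frequency at least $1/8$.

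Write the symbols of coordinate $i$ as pairs $(g,j)$ with $g\le\lceil k_i/B_i\rceil$ and $j\le B_i$. To each $\sigma$ in the list associate the map $(g,j)\mapsto(g,\sigma_j)$. Fixing $g$ and the other coordinates cuts $v$ into vectors $y\in\mathbb R^{B_i}$, padded with zeros if necessary. The image of $v$ has $\ell_1$ norm at least $\sum_y|\langle\sigma,y\rangle|$.

On average over the list, the vectors $y$ for which the event holds carry at least $1/8$ of $\sum_y\|y\|_2$. They therefore carry at least $1/16$ of this sum for at least $1/16$ of the list. For those $\sigma$, the image has norm at least $\|v\|_1/(32\sqrt{B_i})$. Take the product of the three lists and apply this argument to each coordinate in turn. ∎

The second operation is *splitting*. With $B_i$ as in Lemma 4, partition $[k_i]$ into $B_i$ nonempty parts of size at most $\lceil k_i/B_i\rceil$. Add a new symbol, called an *anchor*, to each part. Independently for each $i$, the player replaces coordinate $i$, with probability $1/2$, by the anchor of a uniformly random part.

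The result lies in one of $B=B_1B_2B_3$ *boxes*, which are products of enlarged parts. Whatever the input, each box has probability at least $1/(8B)$. Let $p^a$ be the conditional distribution in box $a$, viewed as a distribution on $\prod_i[k_i']$. The anchors carry the original marginals into every box.

**Lemma 6 (Splitting).** *If $p$ is a product distribution, so is every $p^a$. If $\Delta(p)$ is $(\varphi,\eta)$-dense, then at least $\varphi B/32$ boxes satisfy $\|\Delta(p^a)\|_1\ge c\varphi^4\eta$.*

*Proof.* The first claim holds because the channel is coordinatewise and boxes are product sets.

For the second, call a cell $x$ *large* if $|\Delta(p)(x)|\ge\eta/K$. A box contains at most $8K/B$ original cells. Hence at least $\varphi B/16$ boxes contain at least $\varphi K/(2B)$ large cells each. Let $\pi_a$ be the probability of box $a$. At most $\varphi B/32$ boxes have $\pi_a>32/(\varphi B)$. Discard them, and consider one of the remaining boxes with many large cells.

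Denote its anchors by $*$. For a distribution $P$ on the box and an original cell $x$ in it, define
$$\Gamma(P)(x)=P(*,*,*)^2P(x)-P(x_1,*,*)\,P(*,x_2,*)\,P(*,*,x_3).$$
The map $\Gamma$ vanishes on product distributions. It is $6$-Lipschitz in $\ell_1$, since each of its two terms is a tensor product of three restrictions of $P$. Thus $\|\Gamma(P)\|_1\le6\|\Delta(P)\|_1$.

Put $\omega=p^a(*,*,*)=1/(8B\pi_a)\ge\varphi/256$. Then $p^a(x)=\omega Bp(x)$ and $p^a(x_1,*,*)=\omega B_1p_1(x_1)$, and likewise for the other coordinates. Consequently
$$\Gamma(p^a)(x)=\omega^3B\,\Delta(p)(x).$$
Summing over the large cells gives $\|\Gamma(p^a)\|_1\ge\omega^3\varphi\eta/2$. ∎

### C. Private-coin and public-coin protocols for dense alternatives

Let $\gamma=1$ for private coins and $\gamma=\frac12$ for public coins. The two protocols differ only in how much they compress and how they select the compression maps.

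**Algorithm 1 (Testing against $(\varphi,\eta)$-dense alternatives).**

1. Set $\theta=c_0\varphi/1024$ and
$$b_1=\max\{1,\min(L,K,\mu/25)\},\qquad b_2=\begin{cases}\min(L,K)/b_1&\text{with private coins},\\ \min(r,K/b_1)&\text{with public coins}.\end{cases}$$
Set $\rho'=\rho$ if $b_1=1$, and $\rho'=\rho-\log(8b_1)$ otherwise.
2. Split the domain into $B$ boxes with parameter $b_1$. Let $\mathcal S$ be the list of Lemma 5 for the box alphabets, with parameter $b_2$.
3. Apply Lemma 3 to the compressed alphabets, with privacy $\rho'$, distance $c\varphi^4\eta/\sqrt{b_2}$, and error $\theta$. Call the channel $W$ and the number of messages $N$. Increase $N$ to $\lceil8/\theta\rceil$ if it is smaller.
4. Form $T$ groups of $16BN$ players, and assign a map $\Phi_{t,a}\in\mathcal S$ to each group $t$ and box $a$.
   - With public coins, $T$ is the least integer with $BT\ge CL/\theta$. The maps are independent and uniform.
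   - With private coins, $T$ is the least multiple of $|\mathcal S|$ with $BT\ge CL/\theta$. The maps cycle through $\mathcal S$ as $t$ varies.
5. A player in group $t$ performs the splitting step and lands in a box $a$. It applies $\Phi_{t,a}$ and then $W$, and sends the output together with $a$.
6. The referee runs the test of Lemma 3 on the first $N$ messages of each pair $(t,a)$ that has that many. It rejects if more than $2\theta BT$ of these tests reject.

**Proposition 7.** *Let $\varphi,\eta\in(0,1]$ and $L\ge1$. Algorithm 1 is $\rho$-LDP. It distinguishes $\Delta(p)=0$ from $(\varphi,\eta)$-dense $\Delta(p)$ with error at most $e^{-L}$. It uses $O(\varphi^{-10}F_\gamma)$ players, where $F_\gamma$ is evaluated at $\varepsilon=\eta$.*

*Proof. Privacy.* If $b_1=1$, the label $a$ is constant. Otherwise its probability varies by a factor at most $8B$ between inputs, and the conditional probability of the rest of the message varies by a factor at most $e^{\rho'}$. The product is at most $e^\rho$.

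*Error.* Call a pair $(t,a)$ *short* if it has fewer than $N$ messages. The number of players landing in a fixed set of $j$ pairs is a sum of independent indicators with mean at least $2jN$. All $j$ pairs are therefore short with probability at most $e^{-jN/4}$. By a union bound over $2^{BT}$ sets, at most $\theta BT$ pairs are short, except with probability $e^{-BT}$.

Under the alternative, call a pair *useful* if $\|\Delta(\Phi_{t,a}p^a)\|_1\ge c\varphi^4\eta/\sqrt{b_2}$. With private coins, Lemmas 5 and 6 give at least $c_0\varphi BT/32=32\theta BT$ useful pairs. With public coins, they give at least $16\theta BT$, except with probability $e^{-4\theta BT}$.

Given the maps and all labels, the tests are independent. Consider the tests of all pairs under the null, and those of the useful pairs under the alternative. At most $2\theta BT$ of them err, except with probability $e^{-\theta BT/3}$. So at most $2\theta BT$ tests reject under the null, and at least $13\theta BT$ reject under the alternative. The total failure probability is at most $e^{-L}$ for large $C$.

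*Number of players.* Put $b=b_1b_2$. We always have $b_1\le\min(L,K)$, and either equality holds or $b_1\ge\mu/25$. In both cases the definition of $b_2$ gives
$$b_2\lesssim r,\qquad \min(K,Lr^{2-2\gamma})\lesssim b\le K.\tag{4}$$
If $b_1>1$ then $e^{\rho'}>3$, so the value $\mu'$ corresponding to $\rho'$ is at least $\frac49e^{\rho'}$. Thus $\mu'\ge\mu/(18b_1)$ in all cases.

Applying Lemma 4 twice, the final alphabets have product $K''\lesssim K/b$ and maximum $\kappa''\lesssim\kappa/b+\sqrt{K/b}$. It follows that
$$b_2\Big(1+\frac{K''}{\mu'}\Big)\lesssim r,\qquad (\kappa''K''b_2^2)^{1/3}\lesssim\Big(\frac{\kappa K}{b_1^2}\Big)^{1/3}+r\sqrt{\frac Kb}.$$
Next, $BT\lesssim L/\varphi$, because $B\le L$ and, with private coins, $B|\mathcal S|\lesssim b\le L$. Using Lemma 3 and $\log(1/\theta)\lesssim1/\varphi$, the number of players is
$$16BTN\lesssim\varphi^{-10}\left(\frac{rL\sqrt{K/b}}{\eta^2}+\frac{L(\kappa K/b_1^2)^{1/3}}{\eta^{4/3}}\right).$$
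By (4), the first numerator is $O(rL+r^\gamma\sqrt{KL})$. If $b_1=L$, the second numerator equals $(\kappa KL)^{1/3}$. Otherwise $b_1\ge\min(K,\mu/25)\ge K/(25r)$, and the second numerator is $O(rL)$. ∎

### D. Protocols for general alternatives

Let $v=(v_1,\dots,v_k)$ have entries in a normed space, and write $\|v\|=\sum_x\|v_x\|$. Given a constant $\lambda$, call $v$ *spread* if at least $k/\lambda$ entries have norm at least $\|v\|/(2k)$. Every $v$ is spread when $k\le\lambda$. Fix $A=2^{48}$.

**Lemma 8.** *There is an absolute constant $\lambda\ge A$ such that, for every $k>\lambda$, some channel $\Psi$ from $[k]$ to $[\lfloor k/A\rfloor]$ satisfies $\|\Psi v\|\ge\|v\|/4$ for every $v$ that is not spread.*

The proof is in Appendix A.

Let $\ell^*$ be the least nonnegative integer with $KA^{-\ell^*}\le L$. A *level* is a triple $h$ of nonnegative integers, with sum $|h|\le\ell^*$, such that Lemma 8 can be applied $h_i$ times in succession to alphabet $i$. Write $\Psi^h$ for the resulting coordinatewise channel. Its output domain has size $K_h\le KA^{-|h|}$.

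**Lemma 9 (Spreading).** *If an array $v$ has $\|v\|_1\ge\varepsilon$, then for some level $h$ one of the following holds:*

1. *$|h|<\ell^*$ and $\Psi^hv$ is $\big(2^{-|h|}(2\lambda)^{-3},\,4^{-|h|}\varepsilon/8\big)$-dense;*
2. *$|h|=\ell^*$ and $\|\Psi^hv\|_1\ge8^{-|h|}(4\lambda)^{-3}\varepsilon$.*

*Proof.* We choose $h_1,h_2,h_3$ in turn. Suppose the first $i$ have been chosen and applied, and let $\ell$ be their sum. Let $m$ be the number of prefixes $(x_1,\dots,x_i)$ over the new alphabets. Call a prefix *good* if its slice of the array has $\ell_1$ norm at least $2^{-i}4^{-\ell}\varepsilon/m$. We maintain that at least a fraction $2^{-\ell}(2\lambda)^{-i}$ of the prefixes are good. This is true for $i=0$.

View each good slice as a vector indexed by $x_{i+1}$, with entries in an $\ell_1$ space. Apply Lemma 8 repeatedly, stopping when the vector is spread or when $\ell^*-\ell$ applications have been made. If this takes $j$ applications, the vector retains at least a fraction $4^{-j}$ of its norm.

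Since $\sum_{j\ge0}2^{-j-1}=1$, some value $j$ is shared by at least a fraction $2^{-j-1}$ of the good prefixes. Set $h_{i+1}=j$.

If $j=\ell^*-\ell$, set the remaining entries of $h$ to zero. The selected slices have total norm at least $\frac12\,8^{-\ell^*}(4\lambda)^{-i}\varepsilon$, which gives the second conclusion. Otherwise the selected slices are spread, and the invariant holds for $i+1$. For $i=3$ the invariant is the first conclusion. ∎

**Theorem 10.** *For $d=3$, $O(F_\gamma)$ players suffice to distinguish $\Delta(p)=0$ from $\|\Delta(p)\|_1\ge\varepsilon$ with error at most $e^{-L}$.*

*Proof.* Assign a separate set of players to each level $h$. They apply $\Psi^h$ and run a test with error $e^{-L-|h|-2}$.

For $|h|<\ell^*$, they run Algorithm 1 with the parameters in the first conclusion of Lemma 9. For $|h|=\ell^*$, let $\zeta$ be the bound in the second conclusion. The players learn $\Psi^hp$ to $\ell_1$ error $\zeta/10$, and the referee checks whether the estimate $\hat p$ has $\|\Delta(\hat p)\|_1>\zeta/2$. This check is correct because $\Delta$ is $4$-Lipschitz in $\ell_1$.

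The referee rejects if any level rejects. Correctness follows from Lemma 9 and $\sum_he^{-|h|-2}<1$.

Let $F^h$ be $F_\gamma$ evaluated on the alphabets of level $h$, with the original $\varepsilon$ and $L$. Level $h$ uses $O(2^{15|h|}F^h)$ players. For $|h|<\ell^*$ this follows from Proposition 7. For $|h|=\ell^*$ it follows from Lemma 2 and $K_h\le L$.

We claim that $F^h\lesssim A^{-|h|/3}F_\gamma$. Every term of $F^h$ other than $L/\varepsilon^2$ contains a factor $K_h^{1/3}$ or a higher power of $K_h$, so the claim is clear for those terms. For $1\le|h|\le\ell^*$ we have $L<KA^{1-|h|}$, and hence $L\le A^{(1-|h|)/2}\sqrt{KL}$. This proves the claim.

Since $A^{1/3}=2^{16}$, the total number of players is $O(F_\gamma\sum_h2^{-|h|})=O(F_\gamma)$. ∎

**Proof of the upper bounds in Theorem 1.** Let $j$ be the least index with $k_1\cdots k_j>\sqrt K$. Merge the coordinates before $j$ into one, and merge those after $j$ into another. Each merged alphabet has size at most $\sqrt K$.

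Apply Theorem 10 to the resulting three coordinates, with error $\delta/3$. Their largest alphabet has size at most $\max(\kappa,\sqrt K)$. Since $(K^{3/2}L)^{1/3}\le\sqrt{KL}$, the cost is $O(F_\gamma)$.

Also learn each merged marginal to distance $\varepsilon/10$, with error $\delta/3$. Reject if either estimate is more than $\varepsilon/10$ from every product distribution. By Lemma 2 this costs
$$O\big((1+\sqrt K/\mu)(\sqrt K+L)/\varepsilon^2\big)=O(F_\gamma).$$

A product distribution passes all the checks. Conversely, suppose the three-coordinate distribution has $\|\Delta\|_1<\varepsilon$ and both merged marginals are within $\varepsilon/4$ of product distributions. Then $p$ is within $\varepsilon$ of a product distribution. Hence every alternative fails a check.

It remains to obtain one-bit messages when $\rho\le1$. In that case $b_1=1$, so there is a single box. No label is sent, and the types in Lemma 3 can be assigned in advance.

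Replace unary encoding on $[k]$ by one-bit Hadamard response [5]. Pad $k$ to a power of two $k^*<2k$, and let $\lfloor n/k^*\rfloor$ players estimate each Hadamard coefficient by binary randomized response. For $n\ge2k$, inverting the transform gives an unbiased estimate with covariance at most $CI/(n\mu)$.

The proof of Lemma 2 is unchanged. So is that of Lemma 3 if we take $w\equiv1$ and replace (2) by $\sqrt\beta\le1\lesssim r/\sqrt K$. ∎

### E. Lower bounds

View the domain as $[k]\times[k']$, where $k=\kappa$ and $k'=K/\kappa$. In this section $\Delta$ refers to these two coordinates. Every $d$-fold product is a product in this view. By the triangle inequality, as in [8],
$$\text{the distance from }p\text{ to any product distribution is at least }\|\Delta(p)\|_1/6.\tag{5}$$
We also use the following consequence of data processing, valid for $\delta\le1/3$:
$$P(E)\le1.1\delta\ \text{ and }\ Q(E)\ge0.6\quad\Longrightarrow\quad\mathrm{KL}(Q\|P)\gtrsim L.\tag{6}$$

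Let $V$ be the space of $k\times k'$ arrays with zero row and column sums. Its dimension is $(k-1)(k'-1)\ge K/4$. For $z\in V\cap[-1,1]^K$, set
$$p_z=(1+\alpha z)/K,\qquad\text{so that}\quad\Delta(p_z)=\alpha z/K.$$
Here $\alpha$ is a constant multiple of $\varepsilon$, and $\varepsilon_0$ is small enough that $\alpha\le1/2$.

For a $\rho$-LDP channel $W$, write $\bar W=Wp_0$ and define
$$\psi_y(x)=\frac{W(y|x)}{\bar W(y)}-1,\qquad H=\frac1K\sum_y\bar W(y)\psi_y\psi_y^\top .$$
For uniform input $X$ and output $Y$, we have $z^\top Hz=K\operatorname{Var}(\mathbb E[z(X)|Y])\le\|z\|_2^2$. For each $x$, the ratio $W(y|x)/\bar W(y)$ lies in $[e^{-\rho},e^\rho]$ and has mean $1$ under $\bar W$. Its variance is thus at most $(e^\rho-1)(1-e^{-\rho})=\mu$. Therefore
$$0\preceq H\preceq I,\qquad\operatorname{tr}H\le\min(K,\mu)\le2K/r.\tag{7}$$
Moreover, $Wp_z(y)=\bar W(y)(1+\alpha\langle\psi_y,z\rangle/K)\ge\bar W(y)/2$. Bounding KL divergence by $\chi^2$ divergence gives
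$$\mathrm{KL}(Wp_z\|Wp_{z'})\le\frac{2\alpha^2}K(z-z')^\top H(z-z').\tag{8}$$

**Proposition 11.** *Every sequentially interactive test needs $n\gtrsim(\sqrt{rKL}+rL)/\varepsilon^2$ players.*

*Proof.* Choose $J\ge K/9$ disjoint $2\times2$ blocks. Let $e_j\in V$ be the $\pm1$ checkerboard on block $j$. For $\sigma\in\{\pm1\}^J$, put $z=\sum_j\sigma_je_j$. With $\alpha=14\varepsilon$, (5) shows that $p_z$ is an alternative.

Let $P_\sigma$ be the law of the transcript under $p_z$, including the public seed. Let $P_0$ be its law under $p_0$, and let $Q=\mathbb E_\sigma P_\sigma$ for uniform $\sigma$. The $e_j$ are orthogonal with squared norm $4$, so every channel satisfies $\sum_je_j^\top He_j\le8K/r$.

The chain rule and (8) give
$$\mathbb E_\sigma\mathrm{KL}(P_0\|P_\sigma)\le\frac{16n\alpha^2}r,\qquad \sum_j\mathrm{KL}(P_\sigma\|P_{\sigma^{(j)}})\le\frac{64n\alpha^2}r,\tag{9}$$
where $\sigma^{(j)}$ has its $j$th sign flipped. For the first bound, past messages are drawn from $P_0$, so the channels are independent of $\sigma$. For the second, they are drawn from $P_\sigma$ for every $j$, so we may sum over $j$ inside the expectation.

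By (6), applied to the event of acceptance, the first bound gives $n\gtrsim rL/\varepsilon^2$.

Let $m_{t,j}$ be the posterior mean of $\sigma_j$ under $Q$ just before player $t$ speaks. Pinsker's inequality, independence of the signs, and convexity yield
$$\mathbb Em_{t,j}^2\le2I(\sigma_j;\text{transcript}\mid\sigma_{-j})\le\mathbb E_\sigma\mathrm{KL}(P_\sigma\|P_{\sigma^{(j)}}).$$
Given the past, player $t$ holds a sample from $p_{\bar z}$, where $\bar z=\sum_jm_{t,j}e_j$. By (7)–(9),
$$\mathrm{KL}(Q\|P_0)\le\frac{8\alpha^2}K\sum_{t,j}\mathbb Em_{t,j}^2\le\frac{512n^2\alpha^4}{rK}.$$
Now (6) gives $n\gtrsim\sqrt{rKL}/\varepsilon^2$. ∎

**Proposition 12.** *Every private-coin test needs $n\gtrsim r\sqrt{KL}/\varepsilon^2$ players.*

*Proof.* Let $H_1,\dots,H_n$ be the matrices of the channels, and let $\bar H$ be their average. Restrict its quadratic form to $V$ and keep the lower half of the eigenvectors, rounding up. By (7), they span a subspace $V'$ of dimension $D\ge K/8$ whose orthogonal projection $\Pi$ satisfies $\|\Pi\bar H\Pi\|_{\rm op}\le16/r$.

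Let $g$ be a standard Gaussian vector in $V'$, and let $z$ be $g$ conditioned on the cube $[-1,1]^K$. We need two properties of $z$.

First, Šidák's inequality [20] states that $\Pr[\max_x|g_x|\le1]\ge\prod_x\Pr[|g_x|\le1]$ for centered Gaussian vectors. The right side is at least $e^{-K}$. For a small absolute constant $c_1$, the chi-square lower tail gives
$$\Pr[\|g\|_2^2\le c_1K]\le(8ec_1)^{D/2}\le e^{-3K}.$$
Hence $\|z\|_1\ge\|z\|_2^2\ge c_1K$ with probability at least $1-e^{-2K}>0.99$. With $\alpha=7\varepsilon/c_1$, the distribution $p_z$ is an alternative on this event.

Second, Anderson's inequality [7] states that translating a symmetric convex set cannot increase its centered Gaussian measure. Completing the square therefore gives $\mathbb Ee^{\langle y,z\rangle}\le e^{\|\Pi y\|_2^2/2}$ for all $y$.

Let $Q$ be the transcript law under this prior, and let $z'$ be an independent copy of $z$. Since $\|z\|_2^2\le K$,
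$$1+\chi^2(Q\|P_0)=\mathbb E\prod_t\Big(1+\frac{\alpha^2}Kz^\top H_tz'\Big)\le\mathbb E\exp\Big(\frac{n\alpha^2}Kz^\top\bar Hz'\Big)\le\exp\Big(\frac{128n^2\alpha^4}{r^2K}\Big).$$
The test rejects with probability at least $0.66$ under $Q$. The claim follows from (6) and $\mathrm{KL}\le\log(1+\chi^2)$. ∎

**Proposition 13.** *Every sequentially interactive test needs $n\gtrsim(\kappa KL)^{1/3}/\varepsilon^{4/3}$ players.*

For $d=2$ this follows from the nonprivate lower bound of [12]. Appendix B gives a proof for all $d$. Propositions 11–13 complete the proof of Theorem 1.

## IV. Locally private identity and closeness testing

Identity testing distinguishes $p=q$ from distance more than $\varepsilon$, for a known distribution $q$. Its complexity is taken over the worst $q$. In closeness testing $q$ is also unknown, and each distribution is sampled by $n$ players.

**Corollary 14.** *Let $k\ge4$ and $r=1+k/\mu$, with $\rho,\varepsilon,\delta$ as in Theorem 1. The complexities of identity testing and closeness testing on $[k]$ are, respectively,*
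$$\Theta\Big(\frac{r^\gamma\sqrt{kL}+rL}{\varepsilon^2}\Big)\qquad\text{and}\qquad\Theta\Big(\frac{r^\gamma\sqrt{kL}+rL}{\varepsilon^2}+\frac{k^{2/3}L^{1/3}}{\varepsilon^{4/3}}\Big).$$
*Here $\gamma=1$ for private coins, and $\gamma=\frac12$ for public coins or sequential interaction.*

*Proof.* For identity testing we use Goldreich's reduction [16]. Let $m=\lceil2\sqrt k\rceil$. Replace the sample by a uniform one with probability $1/2$, so that the reference becomes $q'$ with $m^2q'(x)\ge2$. Reserve $j_x=\lfloor m^2q'(x)\rfloor$ cells of $[m]\times[m]$ for each $x$. Send $x$ to a uniform cell reserved for it with probability $j_x/(m^2q'(x))\ge1/2$, and otherwise to a uniform unreserved cell.

This maps $q$ to the uniform distribution and shrinks distances by a factor at most $4$. Test independence by Theorem 10, and test uniformity of both marginals by Lemma 2. On a square domain the term $G$ is dominated by the others.

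Propositions 11 and 12 use only the uniform null. Applied on $[\lfloor k/2\rfloor]\times[2]$, they give the matching lower bound.

For closeness testing, define $P(x,1)=p(x)/2$ and $P(x,2)=q(x)/2$. Then $\|\Delta(P)\|_1$ equals the distance between $p$ and $q$. To simulate a player sampling $P$, let one player from each population apply the prescribed channel to its sample and population index. The referee keeps one of the two messages at random. Theorem 10 now gives the upper bound.

The lower bound follows from that for identity testing and from the nonprivate closeness bound $\Omega(k^{2/3}L^{1/3}/\varepsilon^{4/3})$ of [12]. ∎

## Appendix A: Proof of Lemma 8

Let $m=\lfloor k/A\rfloor\ge k/(2A)$. Give each $x\in[k]$ a total of $48$ edges to independent uniform elements of $[m]$. A fixed set of $j$ vertices has fewer than $46j$ neighbors with probability at most $2^{48j}(48j/m)^{2j}$. There are at most $(ek/j)^j$ such sets.

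For a sufficiently large constant $\lambda$, the product of these two bounds is at most $3^{-j}$ whenever $j\le2k/\lambda$. We can therefore fix a graph in which every set of $j\le2k/\lambda$ vertices has at least $46j$ neighbors. Let $\Psi$ follow a uniformly random edge from its input.

Suppose $v$ is not spread, and order its entries by decreasing norm. Let $s=\lfloor k/\lambda\rfloor$ and $S=[s]$. Every entry outside $S$ has norm less than $\|v\|/(2k)$, so $\sum_{x\in S}\|v_x\|\ge\|v\|/2$.

At each neighbor of $S$, mark the first incident edge in this order. Let $c_x$ count the unmarked edges from $x$ to neighbors of $S$. Applying the triangle inequality at each such neighbor gives
$$48\|\Psi v\|\ge48\sum_{x\in S}\|v_x\|-2\sum_xc_x\|v_x\|.$$

For $j\le s$, expansion gives $\sum_{x\le j}c_x\le2j$. If $S'$ is disjoint from $S$ and has at most $s$ elements, expansion of $S\cup S'$ gives $\sum_{x\in S'}c_x\le4s$. Thus $\sum_{x\le j}c_x\le6j$ for every $j$. Summation by parts yields $\sum_xc_x\|v_x\|\le6\|v\|$. Hence $48\|\Psi v\|\ge24\|v\|-12\|v\|$. ∎

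## Appendix B: Proof of Proposition 13

Keep the notation $k=\kappa$ and $k'=K/\kappa$. Proposition 11 gives $n\gtrsim(\sqrt{KL}+L)/\varepsilon^2$. If $n>k/4$, then $n^3\gtrsim kKL/\varepsilon^4$ and we are done. So assume $n\le k/4$. By taking $\varepsilon_0$ small, we may also assume $3e^{-n/8}\le\delta/10$. We prove the bound even when the referee sees the samples.

Put $\beta=n/k$ and $\nu=4\beta\le1$. Declare each row *heavy* independently with probability $\beta$, and *light* otherwise. A heavy row receives $\mathrm{Poi}(1)$ points, and a light row receives $\mathrm{Poi}(\nu)$ points. Their columns are drawn as follows.

- Under $P$, all columns are independent and uniform.
- Under $Q$, heavy rows are unchanged. Pair up the columns, leaving at most one unpaired. Each light row $x$ independently chooses a vector $z_x$ with independent uniform values $\pm(1,-1)$ on the pairs and $0$ on the unpaired column. Its points have independent columns drawn from $(1+\alpha z_x)/k'$.

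Given the row types, the signs, and the number of points, the points in random order are independent samples from the normalized intensity $p$. Under $P$, this is a $d$-fold product distribution.

Except with probability $3e^{-n/8}$, there are between $n/2$ and $2n$ heavy rows and at least $n$ points. In that case the light rows have total intensity between $2n$ and $4n$. So heavy rows have mass at least $1/12$ under $p$, and light rows have mass at least $1/2$.

Under $Q$, the column marginal is then $(1+\alpha\bar z)/k'$ with $\|\bar z\|_\infty\le11/12$. Summing over light rows and paired columns gives
$$\|\Delta(p)\|_1\ge\frac12\cdot\frac23\cdot\frac\alpha{12}.$$
With $\alpha=217\varepsilon$, (5) shows that $p$ is an alternative. Running the test on $n$ of the points distinguishes $P$ from $Q$ with errors at most $1.1\delta$. By (6), $\mathrm{KL}(Q\|P)\gtrsim L$.

It remains to bound this divergence. For a light row with $j$ points, the $\chi^2$ divergence of the column sequence from uniform is
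$$\chi_j^2=\mathbb E(1+\alpha^2\xi)^j-1,\qquad\xi=\langle z_x,z_x'\rangle/k',$$
where $z_x'$ is an independent copy of $z_x$. We have $|\xi|\le1$, $\mathbb E\xi=0$, and $\mathbb E\xi^2\le2/k'$. Thus $\chi_0^2=\chi_1^2=0$ and $\chi_j^2\le2^{j+1}\alpha^4/k'$.

A row has $j$ points with probability at least $\beta/(e\,j!)$. It is light and has $j$ points with probability at most $\nu^j/j!$. The $\chi^2$ divergence between the two laws of one row is therefore at most
$$\sum_{j\ge2}\frac{(\nu^j/j!)^2}{\beta/(e\,j!)}\,\chi_j^2\lesssim\frac{\beta^3\alpha^4}{k'}.$$
The rows are independent, so
$$L\lesssim\mathrm{KL}(Q\|P)\lesssim\frac{k\beta^3\alpha^4}{k'}=\frac{n^3\alpha^4}{\kappa K}.\qquad∎$$
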